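\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,textwidth=6.5in,textheight=9in]{geometry}
\usepackage{stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[Cohomology of the universal centralizers]{Cohomology of the universal centralizers: a short proof for adjoint groups}
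\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Jin's theorem that the universal centralizer $J_G$ of a complex semisimple group $G$ of adjoint form is rationally acyclic. The homology of each fiber of $J_G\to\ft\sslash W$ is the part of the homology of a maximal torus fixed by a stabilizer in the Weyl group. As a result, the Leray spectral sequence with compact supports has a single nonzero term. The same proof shows that the integral homology of $J_G$ has torsion only at primes dividing $|W|$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex semisimple group of rank $n$, with maximal torus $T$, Cartan subalgebra $\ft$ and Weyl group $W$. The centralizers of the regular elements of the Lie algebra of $G$, one for each adjoint orbit, form a family $\chi: J_G\to\ft\sslash W$ called the universal centralizer. It acts on Hitchin fibers in \cite{DG, Ngo}, and its coordinate ring is the equivariant homology of the affine Grassmannian of the dual group \cite{BFM}. In type $A$ it is a moduli space of centered monopoles, whose rational cohomology was studied by Segal--Selby \cite{SS}.

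In this note we reprove the following result of Jin \cite[Theorem 1.1]{Jin}.

\begin{thm}\label{thm: main}
If $G$ is of adjoint form, then $H^0(J_G,\bQ)=\bQ$ and $H^i(J_G,\bQ)=0$ for all $i>0$.
\end{thm}

The proof in \cite{Jin}, which is the only earlier one we know for all types, is an induction on the rank. It identifies the rational homology of the complement of the Kostant section with that of a sphere, by means of a homotopy colimit over Levi subgroups, and then shows that one more cell kills the top class. It draws four geometric results from \cite{JinHMS}: a Bruhat decomposition of $J_G$, a compatible system of open embeddings of the universal centralizers of Levi subgroups, a handle attachment, and a count of transverse intersections of two Lagrangians.

Our proof needs no induction and none of these results. Let $\pi:\ft\to\ft\sslash W$ be the quotient map. By the Jordan decomposition, the fiber of $\chi$ over $\pi(x)$ is homotopy equivalent to the center of the Levi subgroup $C_G(x)$. For adjoint $G$, this center has homology $H_*(T,\bQ)^{W_x}$, where $W_x$ is the stabilizer of $x$. Letting $x$ vary gives
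\begin{equation}\label{eq: key}
R^{2n-k}\chi_!\bQ\;\cong\;\big(\pi_*\underline{H_k(T,\bQ)}\big)^W,
\end{equation}
where the underline denotes a constant sheaf on $\ft$. The compactly supported cohomology of the right-hand side is computed on the vector space $\ft$, and it vanishes unless $k=0$.

The ingredients are classical. The $W$-equivariant map to $T$ in Proposition \ref{prop: rho} underlies the descriptions of the regular centralizer by Knop \cite{Knop}, Donagi--Gaitsgory \cite[\S 11]{DG} and Ng\^o \cite[\S 2.4]{Ngo} (see also \cite{BFM, GG}). We need only the map, which we construct directly, and not their comparison theorems. Encoding the fiberwise homology of a smooth group scheme by direct images with compact supports follows the use of the Tate module in \cite{Ngo}. Lemma \ref{lemma: invariants} is a form of the well-known computation of the invariants of a reflection group in an exterior algebra (cf. \cite{Solomon}). Our contribution is the observation that these combine into \eqref{eq: key}, and that \eqref{eq: key} proves the theorem.

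\section{Preliminaries}

\subsection{Set-up}\label{subsec: set-up}
Let $\fg$ be the Lie algebra of $G$. Choose opposite Borel subgroups $B=TN$ and $B^-=TN^-$, with Lie algebras $\fb=\ft\oplus\fn$ and $\fb^-=\ft\oplus\fn^-$, and write $\Pi$ for the simple roots. A subset $S\subset\Pi$ determines a standard Levi subgroup $L_S$, with Weyl group $W_S=\langle s_\alpha:\alpha\in S\rangle$ and center $Z(L_S)=\bigcap_{\alpha\in S}\ker\alpha\subset T$.

Put $\fc=\ft\sslash W\cong\bC^n$. The Chevalley map $\fg\to\fc$ sends an element to $\pi(x)$ exactly when its semisimple part is conjugate to $x\in\ft$. Take a principal $\mathfrak{sl}_2$-triple $\{e,f,h\}$ in which $e$ and $f$ are sums of root vectors for the simple roots and their negatives, respectively. The Kostant slice is $\cS=f+\ker\ad_e$. We use three standard facts from Lie theory (see \cite{Kos63, Kos78, Springer, Steinberg}).

\begin{itemize}
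\item[(F1)] The Chevalley map restricts to an isomorphism $\cS\to\fc$, whose inverse we write as $a\mapsto\xi_a$. Each $\xi_a$ is regular, i.e.\ its centralizer has dimension $n$. The action map $N\times\cS\to f+\fb$ is an isomorphism.

\item[(F2)] For $x\in\ft$ put $L_x=C_G(x)$. Every $W$-orbit in $\ft$ contains a point $x$ such that $L_x=L_S$ and $W_x=W_S$ for some $S\subset\Pi$.

\item[(F3)] Let $x+y$ be the Jordan decomposition of a regular element, with $x\in\ft$. Then $y$ is regular nilpotent in the Lie algebra of $L_x$, and
\[
C_G(x+y)=C_{L_x}(y)=Z(L_x)\times U
\]
with $U$ unipotent, hence contractible. If $y\in\fn^-$, then $U\subset N^-$.
\end{itemize}

Varieties carry the classical topology, and coefficients are in $\bQ$ unless indicated. Let $p:X\to Y$ be a smooth morphism of smooth complex varieties, of relative dimension $n$. We use the following standard properties of $Rp_!$ \cite[Chapters II--III]{KS}. They require neither properness nor local triviality of $p$.

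\begin{itemize}
\item[(T1)] The sheaves $R^jp_!\bQ$ commute with base change, so their stalks are $H^j_c(X_y)$. There is a Leray spectral sequence $H^i_c(Y,R^jp_!\bQ)\Rightarrow H_c^{i+j}(X)$.

\item[(T2)] For $\theta\in H^k(X)$, cup product with $\theta$ followed by integration along the fibers is a map of sheaves $R^{2n-k}p_!\bQ\to\bQ_Y$. On the stalk at $y$ it is $c\mapsto\int_{X_y}\theta|_{X_y}\cup c$.
\end{itemize}
We identify $H_c^{2n-k}(X_y)$ with $H_k(X_y)$ by Poincar\'e duality, so that the integral in (T2) becomes the pairing $\langle\theta|_{X_y},c\rangle$.

\subsection{The geometry of $J_G$ over $\fc$}

\subsubsection{Definition of $J_G$}
The universal centralizer and its projection are
\[
J_G=\{(g,a)\in G\times\fc:\Ad_g\xi_a=\xi_a\},\qquad \chi(g,a)=a.
\]
We write $J_a=C_G(\xi_a)$ for the fiber over $a$.

It is well known that $\chi$ is smooth of relative dimension $n$, so that $J_G$ is smooth of complex dimension $2n$. Indeed, the differential of the Chevalley map at $\xi_a$ kills $[\fg,\xi_a]$, which has codimension $n$, and is injective on the $n$-dimensional space $\ker\ad_e$. These two subspaces therefore span $\fg$, so the action map $G\times\cS\to\fg$ is smooth. Its base change to $\cS\cong\fc$ is $\chi$.

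\subsubsection{The map to the torus}
Let $x\in\ft$ and $a=\pi(x)$. Choose $\gamma\in G$ such that $\Ad_\gamma\xi_a$ has semisimple part $x$. By (F3), $\gamma J_a\gamma^{-1}=Z(L_x)\times U$. Projection to the first factor gives
\[
\rho_x:J_a\longrightarrow Z(L_x)\subset T,\qquad \rho_x(g)=\gamma g_s\gamma^{-1},
\]
where $g_s$ is the semisimple part of $g$. The element $\gamma$ is unique up to left multiplication by $L_x$, so $\rho_x$ does not depend on it.

\begin{prop}\label{prop: rho}
\begin{itemize}
\item[(i)] The map $\rho_x:J_{\pi(x)}\to Z(L_x)$ is a homotopy equivalence.
\item[(ii)] For $w\in W$, we have $\rho_{wx}=w\circ\rho_x$.
\item[(iii)] The map $\rho:\ft\times_\fc J_G\to T$, $(x,g)\mapsto\rho_x(g)$, is continuous.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) holds because $U$ is contractible. For (ii), replace $\gamma$ by $\dot w\gamma$, where $\dot w\in N_G(T)$ lifts $w$.

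For (iii), take the Jordan decomposition of $f+x$ in $\fb^-$. Its nilpotent part lies in $\fn^-$, and some $v\in N^-$ conjugates its semisimple part to $x$. By (F1), $f+x=\Ad_{u(x)}\xi_{\pi(x)}$ for a morphism $u:\ft\to N$. We may thus take $\gamma=v\,u(x)$, and then $U\subset N^-$ by (F3). Hence $\gamma g\gamma^{-1}$ lies in $\rho_x(g)N^-$, and so does its $N^-$-conjugate $u(x)\,g\,u(x)^{-1}$. In other words, $\rho_x(g)$ is the image of $u(x)\,g\,u(x)^{-1}$ under the projection $B^-\to T$, and this is continuous in $(x,g)$.
\end{proof}

\subsection{Centers of Levi subgroups}
The hypothesis that $G$ is adjoint enters only through the next lemma.

\begin{lemma}\label{lemma: invariants}
Let $G$ be of adjoint form. For every $x\in\ft$, the inclusion $Z(L_x)\subset T$ induces an isomorphism $H_*(Z(L_x))\cong H_*(T)^{W_x}$. In particular, taking $x=0$, we have $H_*(T)^W=\bQ$, in degree $0$.
\end{lemma}

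\begin{proof}
By (F2) we may assume $L_x=L_S$ and $W_x=W_S$. Since $G$ is adjoint, the simple roots identify $T$ with $(\bC^\times)^\Pi$ and $Z(L_S)$ with $(\bC^\times)^{\Pi-S}$. So $H_*(T)$ is the exterior algebra on the fundamental coweights $v_\alpha$, $\alpha\in\Pi$, and $H_*(Z(L_S))$ is the subalgebra generated by the $v_\alpha$ with $\alpha\notin S$.

The reflection $s_\alpha$ fixes $v_\beta$ for $\beta\ne\alpha$. It sends $v_\alpha$ to $v_\alpha-\alpha^\vee$, which is $-v_\alpha$ plus a combination of the other $v_\beta$. Write a class as $\omega'+v_\alpha\wedge\omega''$, with $\omega'$ and $\omega''$ not involving $v_\alpha$. Applying $s_\alpha$ changes the coefficient of $v_\alpha$ from $\omega''$ to $-\omega''$. Hence a class is fixed by $s_\alpha$ if and only if it does not involve $v_\alpha$. Imposing this for all $\alpha\in S$ proves the lemma.
\end{proof}

\section{Proof of the theorem and some consequences}

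We first prove Theorem \ref{thm: main}, and then draw two corollaries.

\begin{proof}[Proof of Theorem \ref{thm: main}]
For $0\le k\le 2n$, put $V_k=H_k(T)$ and $\cF_k=R^{2n-k}\chi_!\bQ$. We begin with the isomorphism \eqref{eq: key}. The stalk of $\cF_k$ at $a$ is $H_k(J_a)$. The sections of $(\pi_*\underline{V_k})^W$ over an open set $\Omega\subset\fc$ are the locally constant $W$-equivariant functions $\pi^{-1}(\Omega)\to V_k$. Evaluation at $x$ identifies the stalk of this sheaf at $\pi(x)$ with $V_k^{W_x}$.

To a section $\sigma\in\cF_k(\Omega)$ we attach the function
\[
\phi(\sigma):\pi^{-1}(\Omega)\longrightarrow V_k,\qquad x\longmapsto(\rho_x)_*\,\sigma_{\pi(x)}.
\]
It is $W$-equivariant by Proposition \ref{prop: rho} (ii). To see that it is locally constant, let $p:\ft\times_\fc J_G\to\ft$ be the base change of $\chi$. By (T1), $\pi^*\sigma$ is a section of $R^{2n-k}p_!\bQ$. Given $\eta\in H^k(T)$, Proposition \ref{prop: rho} (iii) lets us apply (T2) with $\theta=\rho^*\eta$. This turns $\pi^*\sigma$ into a locally constant function on $\pi^{-1}(\Omega)$, whose value at $x$ is
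\[
\langle\rho_x^*\eta,\sigma_{\pi(x)}\rangle=\langle\eta,\phi(\sigma)(x)\rangle.
\]
Since $\eta$ is arbitrary and $V_k$ is finite-dimensional, $\phi(\sigma)$ is locally constant.

We have defined a map of sheaves $\phi:\cF_k\to(\pi_*\underline{V_k})^W$. On the stalk at $\pi(x)$ it is
\[
(\rho_x)_*:H_k(J_{\pi(x)})\longrightarrow V_k^{W_x},
\]
which is bijective by Proposition \ref{prop: rho} (i) and Lemma \ref{lemma: invariants}. This proves \eqref{eq: key}.

The map $\pi$ is finite, and $W$-invariants are split off by averaging. Therefore
\[
H^i_c(\fc,\cF_k)\cong\big(H^i_c(\ft)\otimes V_k\big)^W.
\]
Now $H_c^*(\ft)$ is $\bQ$ in degree $2n$, and $W$ acts trivially on it because complex linear maps preserve orientation. By Lemma \ref{lemma: invariants}, $V_0^W=\bQ$ and $V_k^W=0$ for $k>0$. So the only nonzero term in the Leray spectral sequence of $\chi$ is $H_c^{2n}(\fc,R^{2n}\chi_!\bQ)=\bQ$. Thus $H^*_c(J_G)$ is $\bQ$ in degree $4n=\dim_{\mathbb R}J_G$, and the theorem follows by Poincar\'e duality.
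\end{proof}

\begin{remark}
For $G=PGL_2$, we have $\pi(x)=x^2$. The fiber of $\chi$ is $\bC$ over $0$ and $\bC^\times$ elsewhere. The sheaf $\cF_0$ is constant, while $\cF_1$ is the local system on $\bC^\times$ with monodromy $-1$, extended by zero. The theorem then amounts to the vanishing of the cohomology of this local system.
\end{remark}

As noted in \cite{Jin}, the integral cohomology of $J_G$ has torsion. The proof above restricts the primes that can occur.

\begin{cor}
Let $G$ be of adjoint form. For $i>0$, the group $H_i(J_G,\bZ)$ is finite, and every prime factor of its order divides $|W|$.
\end{cor}

\begin{proof}
We may assume $n\geq1$, so that $|W|$ is even. The proofs of Lemma \ref{lemma: invariants} and Theorem \ref{thm: main} use only that $2$ and $|W|$ are invertible in the field of coefficients. Hence $H_i(J_G,\bF_\ell)=0$ for $i>0$ and every prime $\ell\nmid|W|$. The integral homology of a variety is finitely generated, so the claim follows from the universal coefficient theorem.
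\end{proof}

We also recover the Betti numbers and the purity statement of \cite[Corollaries 3.1 and 3.2]{Jin}, which cover $SL_\ell$ for $\ell$ prime. Write $Z=Z(G)$, and let $\bQ[Z]_0\subset\bQ[Z]$ be the augmentation ideal.

\begin{cor}
Let $G$ be semisimple, and suppose that $Z(L_S)$ is connected for all $S\subsetneq\Pi$. Then
\[
H^*(J_G,\bQ)\cong\bQ\oplus\bQ[Z]_0[-2n]
\]
as representations of $Z$. This cohomology is spanned by classes of algebraic cycles, so its Hodge structure is pure.
\end{cor}

\begin{proof}
The group $Z$ acts freely on $J_G$ by fiberwise translations, with quotient $J_{G/Z}$. So $H^*(J_G)^Z=\bQ$ by Theorem \ref{thm: main}.

For $a\neq\pi(0)$, the group $J_a$ is connected by Proposition \ref{prop: rho} (i), so translations act trivially on its homology. The nontrivial $Z$-isotypic parts of the sheaves $R^j\chi_!\bQ$ are therefore supported at $\pi(0)$. By (T1), the restriction $H_c^*(J_G)\to H_c^*(J_{\pi(0)})$ is an isomorphism on nontrivial isotypic parts. Since $J_{\pi(0)}\cong Z\times\bC^n$ by (F3), its target is $\bQ[Z][-2n]$. Dually, the nontrivial part of $H^*(J_G)$ is $\bQ[Z]_0$ in degree $2n$, spanned by differences of the classes of the components of $J_{\pi(0)}$.
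\end{proof}

\begin{thebibliography}{99}

\bibitem[BFM]{BFM} R. Bezrukavnikov, M. Finkelberg, I. Mirkovi\'c,
``Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices.''
Compositio Math. 141 (2005), no. 3, 746--768.

\bibitem[DoGa]{DG} R. Donagi, D. Gaitsgory,
``The gerbe of Higgs bundles.''
Transform. Groups 7 (2002), no. 2, 109--153.

\bibitem[GaGi]{GG} T. Gannon, V. Ginzburg,
``The coordinate ring of the universal centralizer via Demazure operators.''
arXiv:2604.25842.

\bibitem[Jin1]{JinHMS} X. Jin,
``Homological mirror symmetry for the universal centralizers.''
arXiv:2206.09035.

\bibitem[Jin2]{Jin} X. Jin,
``Cohomology of the universal centralizers I: the adjoint group case.''
arXiv:2411.09041.

\bibitem[KaSc]{KS} M. Kashiwara, P. Schapira,
``Sheaves on manifolds.''
Grundlehren Math. Wiss. 292, Springer, Berlin, 1990.

\bibitem[Kno]{Knop} F. Knop,
``Automorphisms, root systems, and compactifications of homogeneous varieties.''
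J. Amer. Math. Soc. 9 (1996), no. 1, 153--174.

\bibitem[Kos1]{Kos63} B. Kostant,
``Lie group representations on polynomial rings.''
Amer. J. Math. 85 (1963), 327--404.

\bibitem[Kos2]{Kos78} B. Kostant,
``On Whittaker vectors and representation theory.''
Invent. Math. 48 (1978), no. 2, 101--184.

\bibitem[Ngo]{Ngo} B. C. Ng\^o,
``Le lemme fondamental pour les alg\`ebres de Lie.''
Publ. Math. Inst. Hautes \'Etudes Sci. 111 (2010), 1--169.

\bibitem[SeSe]{SS} G. Segal, A. Selby,
``The cohomology of the space of magnetic monopoles.''
Comm. Math. Phys. 177 (1996), no. 3, 775--787.

\bibitem[Sol]{Solomon} L. Solomon,
``Invariants of finite reflection groups.''
Nagoya Math. J. 22 (1963), 57--64.

\bibitem[Spr]{Springer} T. A. Springer,
``Some arithmetical results on semi-simple Lie algebras.''
Publ. Math. Inst. Hautes \'Etudes Sci. 30 (1966), 115--141.

\bibitem[Ste]{Steinberg} R. Steinberg,
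``Torsion in reductive groups.''
Advances in Math. 15 (1975), 63--92.

\end{thebibliography}
\end{document}
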